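\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hor}{\mathscr{H}}
\newcommand{\Ver}{\mathscr{V}}
\newcommand{\tG}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fa}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the integrability of the twistor $f$-structures of a Weyl space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We give a short, self-contained proof of a theorem of R.~Pantilie: in dimension at least four, the natural almost $f$-structure on the bundle of isotropic $r$-planes of a Weyl space is integrable exactly when the Weyl connection comes, locally, from a metric of constant curvature. The proof uses neither the Weyl tensor nor Einstein--Weyl geometry. We also obtain the underlying general integrability criterion directly from the definitions of torsion and curvature, without assuming that the fibres are homogeneous.}
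\end{quote}

\section*{Introduction}

The oriented geodesics of a three-dimensional Einstein--Weyl space form, locally, a complex surface \cite{Hit}. Likewise, the co-oriented totally geodesic submanifolds of codimension two of a space form are the points of a complex manifold \cite[\S6.8]{BaiWoo}. Pantilie \cite{Pan} placed both examples in one family. For a Weyl space $(M^m,c,D)$ and $1\leq r<\frac12m$, he considered an almost $f$-structure $\Fa_{M,r}$ on the bundle of isotropic $r$-planes; when it is integrable, its local leaf spaces are the twistor spaces $Z_r(M)$. He proved that, for $m\geq4$, integrability holds if and only if $D$ is locally the Levi-Civita connection of a metric of constant curvature in $c$ \cite[Theorem 5.4]{Pan}.

The proof in \cite{Pan}, which is the only one we know, has three stages. First, a general criterion \cite[Theorem 1.1]{Pan}, established on a principal bundle, turns integrability into a curvature condition. Next, this condition is shown to make $(M,c,D)$ conformally flat and Einstein--Weyl, with the help of a characterisation of conformal flatness by isotropic planes \cite{Pan-cf}. Last, one applies the theorem of Eastwood and Tod on conformally flat Einstein--Weyl spaces (\cite[Theorem 1]{EasTod}; see also \cite[Theorem 5.2]{Cal}).

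Here we prove both theorems of \cite{Pan}, in full, without any of these results.

$\bullet$ In \S\ref{s:int} we prove the general criterion (Theorem \ref{thm:int}). The twistor distribution is cut out by two conditions on the tautological bundle, and the definitions of torsion and curvature say when the bracket preserves them. The use of the pulled-back connection goes back to O'Brian and Rawnsley \cite{OBrRaw} (see also \cite{CGR,Gin}), but we need no auxiliary connection or Nijenhuis tensor. Nor do we lift to a frame bundle, as is done in \cite{Pan} and \cite[Appendix A]{MOP}.

$\bullet$ In \S\ref{s:cc}, after the definitions of \S\ref{s:def}, we prove the characterisation of constant curvature (Theorem \ref{thm:cc}). The main simplification is here. Testing the curvature condition on two isotropic spaces which meet in a line gives $g(R(X,Y)Y,Z)=0$ for orthonormal $X,Y,Z$. For a Levi-Civita connection this is \'E.~Cartan's classical criterion for constant curvature \cite{Car}. We adapt its usual proof to a Weyl connection, and the first Bianchi identity then shows that the connection is locally metric. The argument is the same for all $m$ and $r$.

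Cartan's criterion and its relation with degenerate planes were studied for indefinite metrics in \cite{GraNom,DajNom}. Related results on Weyl spaces which are projectively flat, or have pointwise constant sectional curvature, are in \cite[Theorem 3.17]{GNS} and \cite{Ozd}. None of these is used below.

\section{The integrability criterion} \label{s:int}

Let $M$ be a smooth connected manifold, let $E_1=T^{\C}M$, and let $E_2$ be a complex vector bundle over $M$, possibly zero. For $j=1,2$, let $\nabla_j$ be a complex-linear connection on $E_j$, with curvature $R_j$, and let $Q_j\subseteq{\rm Gr}_{r_j}(E_j)$ be a fibre subbundle which is invariant under parallel transport and whose fibres are complex submanifolds. Write $T$ for the torsion of $\nabla_1$. Tensors and covariant derivatives are extended complex-linearly to complex tangent vectors.

Let $\pi:Q=Q_1\times_MQ_2\to M$ be the fibre product. The connections give a splitting $TQ=\Hor\oplus\Ver$, where $\Ver=\ker\dif\pi$ carries the complex structure $J$ of the fibres. Let $\tG_0\subseteq\Hor^{\C}$ have as fibre at $(p,q)$ the horizontal lift of $p$, and put
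\[
\tG=\tG_0\oplus\Ver^{0,1},\qquad\tG'=\tG_0\oplus\Ver^{1,0}.
\]
A subbundle of $T^{\C}Q$ is called \emph{integrable} if its sections are closed under the bracket.

\begin{thm}[{\cite[Theorem 1.1]{Pan}; cf.\ \cite{OBrRaw,EelSal}}] \label{thm:int}
These two conditions are equivalent:

{\rm (i)} $\tG$ is integrable.

{\rm (ii)} Whenever $(p,q)\in Q$ and $X,Y\in p$, we have
\[
T(X,Y)\in p,\qquad R_1(X,Y)p\subseteq p,\qquad R_2(X,Y)q\subseteq q.
\]
Moreover, $\tG'$ is never integrable if the fibres of $Q_1$ have positive dimension.
\end{thm}

\begin{proof}
Let $E=\pi^*(E_1\oplus E_2)$, with the pull-back $\nabla$ of $\nabla_1\oplus\nabla_2$, and write $R=R_1\oplus R_2$. Regard $\theta=\dif\pi$ as a one-form with values in the first summand of $E$. Torsion and curvature are natural under pull-back, so
\begin{align}
\theta[\xi,\eta]&=\nabla_\xi(\theta\eta)-\nabla_\eta(\theta\xi)-T(\theta\xi,\theta\eta),\label{e:T}\\
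\nabla_{[\xi,\eta]}s&=\nabla_\xi\nabla_\eta s-\nabla_\eta\nabla_\xi s-R(\theta\xi,\theta\eta)s,\label{e:R}
\end{align}
for all complex vector fields $\xi,\eta$ on $Q$ and all sections $s$ of $E$.

Let $\tau\subseteq E$ be the tautological bundle, with fibre $p\oplus q$ at $(p,q)$. Its second fundamental form is the ${\rm Hom}(\tau,E/\tau)$-valued one-form $\beta$ given by $\beta(\xi)s=\nabla_\xi s\bmod\tau$. Along a horizontal curve $\tau$ is parallel, so $\beta$ vanishes on $\Hor$. Along a fibre $\nabla$ is ordinary differentiation. Thus $\beta|_{\Ver}$ is the differential of the holomorphic embedding $(p,q)\mapsto p\oplus q$, the tangent space of the Grassmannian being identified as usual with ${\rm Hom}(\tau,E/\tau)$. In particular, $\beta|_{\Ver}$ is injective and $\beta(Jv)=\ii\beta(v)$. Hence the kernel of $\beta$ in $T^{\C}Q$ is $\Hor^{\C}\oplus\Ver^{0,1}$, and
\begin{equation} \label{e:G}
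\xi\in\tG\quad\Longleftrightarrow\quad\theta\xi\in\tau\ \text{ and }\ \nabla_\xi s\in\tau\ \text{ for all }s\in\Gamma(\tau).
\end{equation}

Now let $\xi,\eta\in\Gamma(\tG)$ and $s\in\Gamma(\tau)$. By \eqref{e:G}, the first two terms on the right of each of \eqref{e:T} and \eqref{e:R} lie in $\tau$. By \eqref{e:G} again, $[\xi,\eta]$ lies in $\tG$ if and only if $T(\theta\xi,\theta\eta)\in\tau$ and $R(\theta\xi,\theta\eta)\tau\subseteq\tau$. As the values of $\theta\xi$ and $\theta\eta$ at $(p,q)$ are arbitrary vectors of $p$, this proves (i)$\iff$(ii).

For the last statement, choose $\xi\in\Gamma(\Ver^{1,0})$ which at some point $(p,q)$ is nonzero and tangent to the fibre of $Q_1$. There $\beta(\xi)$ is nonzero on $p$, so we can choose $\eta\in\Gamma(\tG_0)$ with $\beta(\xi)\theta\eta\neq0$ at that point. Since $\theta\xi=0$, equation \eqref{e:T} gives $\theta[\xi,\eta]=\nabla_\xi(\theta\eta)\notin\tau$ at $(p,q)$. But $\theta(\tG')\subseteq\tau$, so $[\xi,\eta]$ is not a section of $\tG'$.
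\end{proof}

\begin{rem}
1) In \cite{Pan}, $\nabla_j$ comes from a principal bundle $P_j$ with complex structure group $G_j\subseteq{\rm GL}(m_j,\C)$, and $Q_j=P_j\times_{G_j}F_j$ for an orbit $F_j$ of $G_j$ in a Grassmannian. This is covered by taking $E_j=P_j\times_{G_j}\C^{m_j}$.

2) The description \eqref{e:G} is a form of the familiar test for a map into a twistor bundle to be holomorphic (cf.\ \cite{Raw}, \cite[Proposition 2.6]{LouPan}).
\end{rem}

\section{Weyl spaces and their twistor $f$-structures} \label{s:def}

A \emph{Weyl space} $(M,c,D)$ is a manifold with a conformal class $c$ of Riemannian metrics and a torsion-free connection $D$ preserving $c$. Fix $g\in c$. Then $Dg=-2\alpha\otimes g$ for a one-form $\alpha$; we put $\Omega=\dif\alpha$. The curvature $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ satisfies
\begin{gather}
R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0,\label{e:B}\\
g(R(X,Y)Z,W)+g(Z,R(X,Y)W)=2\,\Omega(X,Y)\,g(Z,W).\label{e:O}
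\end{gather}
These are the first Bianchi identity and the relation $R(X,Y)\cdot g=-2\,\Omega(X,Y)g$, obtained by differentiating $Dg=-2\alpha\otimes g$.

Orthogonal complements in $T^{\C}M$ refer to the complex-bilinear extension of $g$. A subspace $p$ is \emph{isotropic} if $p\subseteq p^\perp$. Since $g(X,\overline X)>0$ for $X\neq0$, we then have $p\cap\overline p=0$ and $p^\perp=p\oplus(p\oplus\overline p)^\perp$.

An \emph{almost $f$-structure} is a field of endomorphisms $F$ of the tangent bundle with $F^3+F=0$. It is \emph{integrable} if the sum of its eigenbundles for $0$ and $-\ii$ is integrable.

Let $m=\dim M$ and $1\leq r<\frac12m$. Let $Q_{M,r}\subseteq{\rm Gr}_r(T^{\C}M)$ be the bundle of isotropic $r$-planes. Its fibres are complex manifolds, and $D$ splits its tangent bundle as $\Hor\oplus\Ver$.

\begin{defn}[{\cite[\S5]{Pan}}]
The almost $f$-structure $\Fa_{M,r}$ on $Q_{M,r}$ acts on $\Ver$ as the complex structure of the fibres. At a point $p$, it acts on the horizontal lifts of $p$, $\overline p$ and $(p\oplus\overline p)^\perp$ as $-\ii$, $\ii$ and $0$, respectively.
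\end{defn}

Thus the integrability of $\Fa_{M,r}$ means that of the distribution $\F$ given by
\begin{equation} \label{e:F}
\F_p=(\text{horizontal lift of }p^\perp)\oplus\Ver^{0,1}_p.
\end{equation}

\section{Integrability and constant curvature} \label{s:cc}

For $m=3$, the integrability of $\Fa_{M,1}$ is known to be the Einstein--Weyl condition (see \cite[\S5]{Pan}). In higher dimensions the answer is more rigid.

\begin{thm}[{\cite[Theorem 5.4]{Pan}}] \label{thm:cc}
Let $(M,c,D)$ be a Weyl space of dimension $m\geq4$, and let $1\leq r<\frac12m$. These two conditions are equivalent:

{\rm (i)} $\Fa_{M,r}$ is integrable.

{\rm (ii)} Near each point, $c$ contains a metric of constant curvature whose Levi-Civita connection is $D$.
\end{thm}

\begin{proof}
Consider three conditions, each required at every point of $M$:

\smallskip
(a) $R(X,Y)Z\in p^\perp$ for all $p\in Q_{M,r}$ and $X,Y,Z\in p^\perp$.

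(b) $g(R(X,Y)Y,Z)=0$ for all real orthonormal $X,Y,Z$.

(c) $\Omega=0$, and $R(X,Y)=\kappa\,X\wedge Y$ for all $X,Y$ and some real $\kappa$.

\smallskip\noindent
Here $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. We prove (i)$\iff$(a) and then (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(ii)$\Rightarrow$(a).

\medskip
(i)$\iff$(a). The map $p\mapsto p^\perp$ embeds $Q_{M,r}$ in ${\rm Gr}_{m-r}(T^{\C}M)$. It is holomorphic on the fibres and commutes with parallel transport. Apply Theorem \ref{thm:int} with $Q_1$ its image, $\nabla_1=D$ and $E_2=0$. Then $T=0$ and, by \eqref{e:F}, $\tG$ corresponds to $\F$.

\medskip
(a)$\Rightarrow$(b). As $m\geq4$, we can extend $X,Y,Z$ to a real orthonormal set $X,Y,Z,W$. Put $U=Z+\ii W$. As $2(r-1)\leq m-3$, there is an isotropic space $q\subseteq\{Y,Z,W\}^\perp$ of dimension $r-1$. Then
\[
p_1=\C U\oplus q\qquad\text{and}\qquad p_2=\C U\oplus\overline q
\]
are isotropic $r$-planes orthogonal to $Y$, and $p_1\cap p_2=\C U$. By (a), the linear map $R(\,\cdot\,,Y)Y$ preserves $p_1^\perp$ and $p_2^\perp$. So it preserves $p_1^\perp+p_2^\perp=U^\perp$, which contains $X$. Hence $g(R(X,Y)Y,Z+\ii W)=0$, and the real part of this equation is (b).

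\medskip
(b)$\Rightarrow$(c). All vectors in this step are real. For a unit vector $Y$, consider the endomorphism of $Y^\perp$ obtained by following $R(\,\cdot\,,Y)Y$ with the orthogonal projection. By (b) it preserves every line, so it is a scalar $\kappa(Y)$. For orthonormal $X,Y$, equation \eqref{e:O} gives
\[
\kappa(Y)=g(R(X,Y)Y,X)=g(R(Y,X)X,Y)=\kappa(X).
\]
Any two unit vectors have a common unit normal, so $\kappa=\kappa(Y)$ is independent of $Y$.

The tensor $S(X,Y)=R(X,Y)-\kappa\,X\wedge Y$ also satisfies \eqref{e:B} and \eqref{e:O}. For orthonormal $X,Y$, the vector $S(X,Y)Y$ is a multiple of $Y$, and \eqref{e:O} gives the factor:
\[
S(X,Y)Y=\Omega(X,Y)Y.
\]
This holds for all $X,Y$, because both sides are linear in $X$, quadratic in $Y$, and zero for $X=Y$. Polarising in $Y$, we get
\[
S(X,Y)Z+S(X,Z)Y=\Omega(X,Y)Z+\Omega(X,Z)Y.
\]
Subtract the same equation with $X$ and $Y$ exchanged. By \eqref{e:B}, the result is
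\begin{equation} \label{e:S}
3\,S(X,Y)Z=2\,\Omega(X,Y)Z+\Omega(X,Z)Y-\Omega(Y,Z)X.
\end{equation}
Take for $Z$ a unit vector orthogonal to $X$ and $Y$, and pair \eqref{e:S} with $Z$. By \eqref{e:O}, we obtain $3\,\Omega(X,Y)=2\,\Omega(X,Y)$. So $\Omega=0$, and then $S=0$ by \eqref{e:S}.

\medskip
(c)$\Rightarrow$(ii). Since $\dif\alpha=0$, locally $\alpha=\dif f$, and then $D(e^{2f}g)=0$. Replacing $g$ by $e^{2f}g$ and $\kappa$ by $e^{-2f}\kappa$, we may assume that $D$ is the Levi-Civita connection of $g$. Its sectional curvature is the function $\kappa$, which is therefore smooth. We finish with Schur's argument. The second Bianchi identity reads
\[
\dif\kappa(X)\,Y\wedge Z+\dif\kappa(Y)\,Z\wedge X+\dif\kappa(Z)\,X\wedge Y=0,
\]
and taking $X,Y,Z$ linearly independent shows that $\dif\kappa=0$.

\medskip
(ii)$\Rightarrow$(a). In constant curvature, $R(X,Y)Z$ is a linear combination of $X$ and $Y$.
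\end{proof}

\begin{rem}
1) The hypothesis $m\geq4$ serves only to choose the vector $W$. Every other step is valid for $m=3$.

2) The following observation explains why the Eastwood--Tod theorem is no longer needed. At a point, take any two-form $\Omega=g(A\,\cdot\,,\cdot\,)$ and put
\[
R^0(X,Y)=-\tfrac12(AX\wedge Y+X\wedge AY).
\]
Then $R^0+\Omega\otimes{\rm Id}$ satisfies \eqref{e:B} and \eqref{e:O}, while $g(R^0(X,Y)Y,X)=0$ for all $X,Y$. So the sectional curvatures at a point, to which (a) is reduced in \cite{Pan}, do not detect $\Omega$. Condition (b) does detect it, since $g(R^0(X,Y)Y,Z)=-\frac12\Omega(X,Z)$ for orthonormal $X,Y,Z$.
\end{rem}

\end{document}
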